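# Exact doubly stochastic orbits in semifinite von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Sukochev proved that, for integrable self-adjoint operators, the majorization $x\prec y$ is equivalent to $x=\varphi(y)$ for a doubly stochastic map $\varphi$ on an enlarged algebra. They also showed that the enlargement cannot be avoided when the algebra is σ-finite and the trace is infinite. In that case we determine the orbit exactly, with no enlargement and no closure. We do so for every self-adjoint $y\in L_1+\mathcal M$, in particular for every bounded one, and for both arbitrary and normal doubly stochastic maps.

## 1. Introduction

Throughout, $\mathcal M$ and $\mathcal N$ are σ-finite von Neumann algebras with faithful normal semifinite traces, both denoted by $\tau$, and $\tau(1)=\infty$. A linear map is *doubly stochastic* (DS) if it is positive, unital, and preserves the trace of positive elements. Such a map need not be normal. It extends canonically to a positive map on $L_1+\mathcal M$ that is continuous on $L_1$ [H, §4].

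Alberti and Uhlmann [AU] asked for a von Neumann algebra version of the theorem that, for Hermitian matrices, $x=\varphi(y)$ for some DS map if and only if $x\prec y$.

### Previously known results

For self-adjoint $x,y\in L_1$, the relation $x\prec y$ means that $\tau(x)=\tau(y)$ and $\tau((\pm x-t)_+)\le\tau((\pm y-t)_+)$ for all $t>0$. The best general result is that of Huang and Sukochev [HS], extending Hiai [H]:

* $x\prec y$ if and only if $x\oplus0=\varphi(y\oplus0)$ for a (normal) DS map on $\mathcal M\oplus L_\infty(0,\infty)$.
* No enlargement is needed for finite traces or for non-σ-finite algebras.
* Every σ-finite algebra with infinite trace contains a pair $x\prec y$ for which no DS map on the algebra itself exists.

This leaves the orbit undetermined in the σ-finite case, and does not treat non-integrable elements. The later account [LSWW, Appendix A] concerns positive $L_1$ elements and emphasizes doubly substochastic maps.

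Exact results are known for the related problem of describing the diagonals of an operator in $B(H)$. See Kaftal–Weiss [KW], Loreaux–Weiss [LW], Müller–Tomilov [MT] and Bownik–Jasper [BJ1, BJ2]. Solutions of the remaining "kernel problem" appear in the 2026 preprints [Z, D]. These results concern one algebra and one special class of DS maps, namely unitary conjugation followed by the diagonal expectation. They do not determine the DS orbit.

### New results

Let $y\in L_1+\mathcal M$ and $x\in L_1+\mathcal N$ be self-adjoint, with distributions
$$\nu(S)=\tau(1_S(y)),\qquad \mu(S)=\tau(1_S(x)).$$
A measure is *infinite near $e$* if every neighbourhood of $e$ has infinite mass. "Near $e+$" and "near $e-$" refer to the intervals $(e,e+\varepsilon)$ and $(e-\varepsilon,e)$.

Let $\Sigma(\nu)$ be the nonempty compact set of points near which $\nu$ is infinite. We call $a=\min\Sigma(\nu)$ and $b=\max\Sigma(\nu)$ the *edges*. For a measure $\rho$ put
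$$C_\rho(t)=\int(s-t)_+\,d\rho(s),\qquad P_\rho(t)=\int(t-s)_+\,d\rho(s),$$
$$U_\rho(t)=\int_{(a,b)}\frac{(s\wedge t-a)(b-s\vee t)}{b-a}\,d\rho(s)\qquad(a<t<b).$$

Define $\Delta=C_\nu-C_\mu$ on $(b,\infty)$ and $\Delta=P_\nu-P_\mu$ on $(-\infty,a)$. The terms involving $\nu$ are finite there. When these two functions are nonnegative, set
$$\sigma_+=\liminf_{t\downarrow b}\Delta(t),\qquad \sigma_-=\liminf_{t\uparrow a}\Delta(t),$$
$$\Delta(t)=U_\mu(t)+\frac{(b-t)\sigma_-+(t-a)\sigma_+}{b-a}-U_\nu(t)\qquad(a<t<b),$$
with the convention $\infty-\infty=\infty$. Finally, for an edge $e$ let
$$\kappa^\pm(e)=\liminf_{h\downarrow0}\frac{\Delta(e\pm h)}h .$$

**Theorem 1.** *There is a DS map $\varphi:\mathcal M\to\mathcal N$ with $\varphi(y)=x$ if and only if*

* **(A)** $\Delta\ge0$ *on* $\mathbb R\setminus\{a,b\}$;
* **(B)** $C_\nu(a)\le C_\mu(a)+\sigma_-$ *and* $P_\nu(b)\le P_\mu(b)+\sigma_+$;
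* **(C)** $\nu\{e\}\le\mu\{e\}+\kappa^-(e)+\kappa^+(e)$ *for* $e=a,b$.

Call an edge $e$ *tight* if $e=a$ and $\sigma_-=0$, or if $e=b$ and $\sigma_+=0$. Normal maps require one more condition:

* **(D)** for each tight edge $e$, $\ \mu(S)\le\nu(S)$ for $S=\{e\}$, $[e,\infty)$ and $(-\infty,e]$.

Call $b$ *detachable* if $a<b$, $\sigma_+=0$, and $\nu(b-\varepsilon,b]<\infty$ for some $\varepsilon>0$. Define this symmetrically for $a$.

**Theorem 2.** *Suppose that neither edge is detachable; this is automatic if $y$ is integrable or τ-compact. There is a normal DS map with $\varphi(y)=x$ if and only if (A)–(D) hold.*

In the general case one first removes the parts of the spectrum that split off. For $e\in\Sigma=\Sigma(\nu)$ let $e^+=\inf(\Sigma\cap(e,\infty))\in[e,\infty]$. Let $\mu_e,\nu_e$ be the restrictions of $\mu,\nu$ to the possibly empty interval $J_e=(e,e^+]\cap\mathbb R$. Call $e$ *right-balanced* if

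* $\nu(e-\varepsilon,e]<\infty$ for some $\varepsilon>0$;
* $C_{\mu_e}\le C_{\nu_e}<\infty$ on $(e,\infty)$;
* $D_e=C_{\nu_e}-C_{\mu_e}$ satisfies $\liminf_{t\downarrow e}D_e(t)=0$.

Let $R$ be the set of $e\in\Sigma$ such that all points of $\Sigma\cap[e,\infty)$ are right-balanced. Put
$$r=\inf R,\qquad k_+=\liminf_{h\downarrow0}D_r(r+h)/h,$$
with $r=\infty$ and $k_+=0$ if $R=\emptyset$. Define $l$ and $k_-$ by reflection. No point of $\Sigma$ is both right- and left-balanced, so $l\le r$. Let $\mu^\circ,\nu^\circ$ be the restrictions of $\mu,\nu$ to $[l,r]$.

**Theorem 3.** *For arbitrary $x,y$, there is a normal DS map with $\varphi(y)=x$ if and only if there are finite $p_\pm\in[0,k_\pm]$ with the following property. The measure $\tilde\nu=\nu^\circ-p_-\delta_l-p_+\delta_r$ is positive, and either*

* *$\mu^\circ,\tilde\nu$ are finite and $\int f\,d\mu^\circ\le\int f\,d\tilde\nu$ for all convex $f$; or*
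* *$\mu^\circ,\tilde\nu$ are infinite and the pair $(\mu^\circ,\tilde\nu)$ satisfies (A)–(D).*

In all three theorems, $\varphi$ can be chosen completely positive and factoring through a commutative algebra.

In the setting of [HS] we have $a=b=0$, and the answer takes the following form. Here $n(\cdot)$ denotes the kernel projection.

**Corollary 4.** *Let $x,y\in L_1(\mathcal M)$ be self-adjoint.*

1. *$x$ is in the DS orbit of $y$ if and only if $x\prec y$ and*
$$\tau(n(y))\le\tau(n(x))+\sum_{\pm}\liminf_{t\downarrow0}\frac{\tau((\pm y-t)_+)-\tau((\pm x-t)_+)}t .$$
2. *If $x\prec y$ and $\|x\|_1<\|y\|_1$, a normal DS map always exists. If $\|x\|_1=\|y\|_1$, one exists exactly when the conditions in (1) and (D) hold.*
3. *The DS orbit of $y$ in $\mathcal M$ equals $\{x:x\prec y\}$ if and only if $y$ is injective or its support has finite trace. The normal DS orbit equals $\{x:x\prec y\}$ if and only if the support of $y$ has finite trace.*

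Adding a summand $L_\infty(0,\infty)$ makes both kernels infinite, so that (C) and (D) become vacuous. This recovers the equivalence in [HS]. Part 3 replaces their counterexample, which confirmed a conjecture of Hiai, by a classification.

**Examples.** On $(0,\infty)$ let $y_p(s)=e^{p-s}1_{s>p}$ and $x(s)=\min(c,e^{1-s})$, with $c$ chosen so that $\int x=1$. Then $x\prec y_p$ for all $p\ge0$, and $\Delta(t)=t$ for $0<t\le c$. So $x$ is in the orbit of $y_p$ exactly when $p\le1$.

If $y$ is a projection with $\tau(y)=\tau(1-y)=\infty$, both orbits equal $\{x:0\le x\le1,\ \tau(x)=\tau(1-x)=\infty\}$.

**Sources of ideas.** Decomposition into finite blocks is used in [HS], and intermediate majorants in [KW]. The excesses $\sigma_\pm$, interior majorization and decoupling have counterparts in [BJ1, BJ2]. Condition (C) is an analogue of the approximate $p$-majorization of [LW], and $U_\mu=\infty$ is the Blaschke-type condition of [MT]. Piecewise affine modification of potentials goes back to [CW], and cutting at their contact points appears in [BeJ].

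## 2. Dilations of infinite measures

All measures below are positive Borel measures on $\mathbb R$ that are countable sums of finite measures and satisfy $\int(|s|-T)_+\,d\rho<\infty$ for some $T$. This class contains $\mu$ and $\nu$, because every projection is a countable orthogonal sum of projections of finite trace. Infinite atoms are allowed. Finite measures in the class have finite first moments. We write $|\rho|$ for the total mass.

For finite measures, $\xi\le_c\zeta$ means that $\int f\,d\xi\le\int f\,d\zeta$ for all convex $f$, or equivalently for all Lipschitz convex $f$. We use two classical facts.

**(F1)** (Strassen [S].) $\xi\le_c\zeta$ if and only if $\zeta=\xi K$ for a Markov kernel $K$ such that $K(s,\cdot)$ has barycentre $s$.

**(F2)** $\xi\le_c\zeta$ if and only if $\zeta-\xi=h''$, as distributions, for a continuous $h\ge0$ tending to $0$ at $\pm\infty$. In that case the *gap* $h$ equals $C_\zeta-C_\xi=P_\zeta-P_\xi$.

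**Definition.** Write $\mu\preceq\nu$ if there are countable decompositions $\mu=\sum\mu_n$ and $\nu=\sum\nu_n$ into finite measures with $\mu_n\le_c\nu_n$.

Such relations preserve total mass and can be added countably. For example, one may *sweep* a measure on a bounded interval $(c,d)$ to the endpoints, replacing each $\delta_s$ by $\frac{d-s}{d-c}\delta_c+\frac{s-c}{d-c}\delta_d$.

Suppose two sequences of nonnegative reals $(u_k)$, $(v_n)$ have the same sum, finite or not. Then there are $w_{kn}\ge0$ with $\sum_nw_{kn}=u_k$ and $\sum_kw_{kn}=v_n$. Indeed, lay out both sequences as consecutive intervals starting at $0$ and take the lengths of the intersections. We call $(w_{kn})$ the *overlap table*.

**Lemma 5.** *If $|\rho|=\infty$ and $C_\rho(e)=P_\rho(e)\le\infty$, then $\infty\delta_e\preceq\rho$.*

*Proof.* Split $\rho|_{(e,\infty)}$ and $\rho|_{(-\infty,e)}$ into nonzero finite measures $\rho_k$ and $\rho'_n$. Let $(w_{kn})$ be the overlap table of $u_k=C_{\rho_k}(e)$ and $v_n=P_{\rho'_n}(e)$. The measures $w_{kn}(\rho_k/u_k+\rho'_n/v_n)$, together with finite pieces of the atom at $e$, sum to $\rho$. Each nonzero one has barycentre $e$. ∎

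A *model* of $\nu$ is the measure space $\Omega=\bigsqcup_k(\mathbb R,\rho_k)$ attached to a decomposition $\nu=\sum\rho_k$ into finite measures. Its algebra is $L_\infty(\Omega)$, its trace is the integral, and its coordinate function has distribution $\nu$.

**Proposition 6.** *Let $x,y$ be the coordinate functions of models of $\mu,\nu$.*

1. *A normal DS map sends $y$ to $x$ if and only if $\mu\preceq\nu$. In particular, $\preceq$ is transitive.*
2. *If $|\nu|=\infty$, a DS map sends $y$ to $x$ if and only if $\mu\preceq\nu+\alpha\delta_a+\beta\delta_b$ for some $\alpha,\beta\in[0,\infty]$.*

*Proof. Sufficiency.* Consider two models $\sum\rho_k=\sum\nu_n$ of one measure. Take densities $u_k,v_n$ with respect to a common finite measure, and their pointwise overlap table. Then $(Tf)_n=\sum_kw_{kn}f_k/v_n$ is a normal DS map that sends coordinate to coordinate. So the choice of models is irrelevant. For (1), use the models given by $\mu_n\le_c\nu_n$ and the direct sum of the kernels in (F1).

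For (2), let $e$ be an edge. Choose sets $A_n\subset\{|y-e|<1/n\}$ of finite measure at least $n$. An ultrafilter limit of the averages over $A_n$ is a positive unital functional $\omega_e$ on $L_1+L_\infty$. It vanishes on $L_1$, and $\omega_e(y)=e$. Hence $z\mapsto(z,\omega_a(z)1,\omega_b(z)1)$ is a DS map into a model of $\nu+\alpha\delta_a+\beta\delta_b$ that sends coordinate to coordinate. Now apply (1).

*Necessity.* Let $\varphi(y)=x$. Let $\mu=\sum\mu_n$ define the target model, and put $\psi_n(z)=\int\varphi(z)_n\,d\mu_n$. On $L_1(\Omega)$ this functional is integration against a bounded function $h_n\ge0$, and trace preservation gives $\sum h_n=1$.

Approximating positive functions from below shows that $h_n$ is integrable and that
$$\omega_n(z)=\psi_n(z)-\int h_nz$$
is a positive functional on $L_1+L_\infty$ vanishing on $L_1$. It is zero if $\varphi$ is normal. Let $\nu_n$ be the distribution of $y$ under the density $h_n$, so that $\sum\nu_n=\nu$.

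A Lipschitz convex $f$ is a countable supremum of affine functions, so $f(x)\le\varphi(f(y))$. Thus
$$\int f\,d\mu_n\le\int f\,d\nu_n+\omega_n(f(y)).$$
This proves (1).

For (2), note that $(y-b-\varepsilon)_+\in L_1$ for all $\varepsilon>0$, so $\omega_n((y-b)_+)=0$. Likewise $\omega_n((a-y)_+)=0$. We may therefore replace $y$ in the last term by its truncation to $[a,b]$, which we write as $(1-\theta)a+\theta b$ with $0\le\theta\le1$. Convexity gives
$$\mu_n\le_c\nu_n+\omega_n(1-\theta)\delta_a+\omega_n(\theta)\delta_b .$$
Sum over $n$. ∎

## 3. Necessity

**Lemma 7.** *If $\mu\preceq\nu$ are infinite measures, then (A)–(D) hold.*

*Proof.* Let $L_n$ be the gap of $\mu_n\le_c\nu_n$. The function $L=\sum L_n$ is nonnegative and lower semicontinuous, and
$$C_\nu=C_\mu+L,\qquad P_\nu=P_\mu+L .$$
Hence $\Delta=L$ outside $[a,b]$, and $L(a)\le\sigma_-$, $L(b)\le\sigma_+$. This gives (B).

For $a<t<b$, the kernel defining $U(t)$, extended by zero, is
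$$\tfrac{b-t}{b-a}(s-a)_++\tfrac{t-a}{b-a}(s-b)_+-(s-t)_+ .$$
Integrating it on each block and summing yields
$$L(t)+U_\nu(t)=U_\mu(t)+\frac{(b-t)L(a)+(t-a)L(b)}{b-a}.$$
So $\Delta\ge L$ off $\{a,b\}$, which proves (A).

Let $e$ be an edge. If $L(e)>0$, then $e$ is not tight and $\kappa^\pm(e)=\infty$ by semicontinuity, so there is nothing to prove. If $L(e)=0$, then for each $n$
$$0\le L_n'(e+)=(\nu_n-\mu_n)(-\infty,e],\qquad 0\le-L_n'(e-)=(\nu_n-\mu_n)[e,\infty),$$
$$\nu_n\{e\}=\mu_n\{e\}+L_n'(e+)-L_n'(e-).\tag{3.1}$$
Summation gives (D). By Fatou's lemma,
$$\sum_n|L_n'(e\pm)|\le\liminf_{h\downarrow0}L(e\pm h)/h\le\kappa^\pm(e),$$
which gives (C). ∎

## 4. Dilations on an interval

**Lemma 8.** *Let $I$ be a bounded open interval or an open half-line unbounded above. Let $\mu,\nu$ be carried by $I$. Let $u\le v$ be finite convex functions on $I$ with $u''=\mu$ and $v''=\nu$. Assume that $u$ and $v$ have the same limit, possibly $+\infty$, at each finite endpoint. If $I$ is a half-line, assume $u=C_\mu$ and $v=C_\nu$.*

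*At each finite endpoint $e$ put*
$$\kappa_e=\liminf_{I\ni t\to e}\frac{v(t)-u(t)}{|t-e|},$$
*and choose $p_e\in[0,\kappa_e]$, with $p_e=\kappa_e$ if $\nu$ is finite near $e$. Then $\mu\preceq\nu+\sum_ep_e\delta_e$.*

*Proof.* We describe the constructions at the left endpoint, taken to be $0$. If the right endpoint is finite, perform their mirror images in a disjoint neighbourhood of it.

*Step 1: if $\nu$ is infinite near $0$, we may assume $p_0=0$.*

In this case $\mu$ is also infinite near $0$. Otherwise $u(0+)=v(0+)$ would be finite and $v'(0+)\ge u'(0+)>-\infty$, making $\nu$ finite near $0$.

Suppose $p_0>0$, and write $p_0=\sum_{n\ge1}q_n$ with $0<q_n<\infty$. Choose small $\varepsilon_n\downarrow0$ such that
$$v(t)-u(t)\ge(q_1+\dots+q_n)t\qquad(0<t<\varepsilon_n).$$

Fix $n$. Take a probability measure $\gamma$ proportional to the restriction of $\nu$ to some $[c,c']\subset(0,\varepsilon_n)$, and let $m$ be its barycentre. For $\delta<c$ there is a finite $\xi_n\le2^{-n-1}\mu$, carried by $(0,\delta)$, with $\int(1-s/m)\,d\xi_n=q_n$. Replacing $\delta_s$ by $(1-s/m)\delta_0+(s/m)\gamma$ gives
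$$\xi_n\le_cq_n\delta_0+\zeta_n,\qquad\zeta_n=\theta\gamma,\qquad\theta\le\frac{q_n\delta}{m-\delta}.$$
Take $\delta$ so small that $\zeta_n\le2^{-n-1}\nu$ and $\theta m\le\min(q_nc,2^{-n})$.

The gap $h_n$ of this block vanishes on $[\varepsilon_n,\infty)$. It also satisfies $h_n(t)\le q_nt$: use its expression through $P$ for $0\le t\le c$, and the bound $h_n\le\theta m$ for $t\ge c$. Hence $\sum h_n\le v-u$.

Replace $u,v$ by $u-\sum C_{\xi_n}$ and $v-\sum C_{\zeta_n}$. The subtracted sums have the same finite value at $0$ and vanish beyond $\varepsilon_1$. So the hypotheses persist, and nothing changes near the other endpoint. At least half of $\nu$ remains, so it is still infinite near $0$. The removed blocks account for exactly $p_0\delta_0$.

*Step 2: an intermediate convex function.*

If zeros of $v-u$ accumulate at $0$, do nothing there. Otherwise choose a small $t_0$ with $u<v$ on $(0,t_0]$. Given $t_k>0$, let $t_{k+1}$ be the infimum of those $t\in(0,t_k)$ for which the chord of $u$ over $[t,t_k]$ lies below $v$. Then $t_{k+1}<t_k$. There are two possibilities.

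* Some $t_{k+1}=0$. The chords are then bounded, so $u(0+)<\infty$, and the chord over $[0,t_k]$ lies below $v$. In this case, and only in this case, call the endpoint *terminal*.
* All $t_k>0$. By minimality, the chord over each $[t_{k+1},t_k]$ touches $v$. A positive limit of the $t_k$ would then be a zero of $v-u$, so $t_k\to0$.

Replace $u$ by these chords, obtaining a convex function $w$ with $u\le w\le v$. Put $\eta=w''$. Sweeping $\mu$ out of the open chord intervals gives $\mu\preceq\eta+\sum_em_e\delta_e$. Here $m_0=w'(0+)-u'(0+)$ if $0$ is terminal, and $m_0=0$ otherwise.

*Step 3: cutting at contact points.*

Let $L=v-w$. Zeros of $L$ accumulate at every non-terminal finite endpoint. Near a terminal endpoint, $w$ is affine and has the same limit as $v\ge w$, so $\nu$ is finite there.

Choose a bounded set $Z\subset I$ of zeros of $L$ whose accumulation points are exactly the non-terminal finite endpoints. On each component $(c,d)$ of $I\setminus Z$ both $\eta$ and $\nu$ are finite, and $L$ tends to $0$ at both ends. Applying (F2) to $L1_{(c,d)}$ gives
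$$\eta|_{(c,d)}\le_c\nu|_{(c,d)}+L'(c+)\delta_c-L'(d-)\delta_d,$$
where the last term is omitted if $d=\infty$.

For $z\in Z$ we have $\nu\{z\}=\eta\{z\}+L'(z+)-L'(z-)$. Summing therefore gives $\eta\preceq\nu+\sum_em'_e\delta_e$, with $m_0'=L'(0+)$ if $0$ is terminal and $m_0'=0$ otherwise.

It remains to check that $m_0+m_0'=p_0$. If $0$ is terminal, this sum is $v'(0+)-u'(0+)=\kappa_0=p_0$. If not, the sum is $0$, which equals $p_0$ by Step 1 when $\nu$ is infinite near $0$.

Finally, suppose $0$ is not terminal and $\nu$ is finite near $0$. Then $u,w,v$ have a common finite limit at $0$, and $w$ meets each of $u$ and $v$ arbitrarily close to $0$. Hence $u'(0+)=w'(0+)=v'(0+)$, and $p_0=\kappa_0=0$. ∎

The next lemma separates off a positive excess.

**Lemma 9.** *Let $\mu,\nu$ be carried by $(0,\infty)$, with $C_\mu\le C_\nu<\infty$ there. Suppose that*
$$0<\ell\le\liminf_{t\downarrow0}(C_\nu-C_\mu)(t),\qquad C_\nu(0)=C_\mu(0)+\ell,$$
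*where $\ell=\infty$ is allowed. Then $\nu=\nu'+\nu''$ with*
$$C_{\nu''}(0)=\ell,\qquad\mu\preceq\nu'+m\delta_0 .$$
*Moreover, $m=\infty$ if $|\mu|=\infty$, and $|\nu''|=\infty$ if $|\nu|=\infty$.*

*Proof.* If $\mu=0$, take $\nu'=0$. If $0<C_\mu(0)<\infty$, choose $c>0$ and $\theta\in[0,1]$ so that $\nu'=\nu|_{(c,\infty)}+\theta\nu|_{\{c\}}$ has $C_{\nu'}(0)=C_\mu(0)$. The function $C_{\nu'}$ equals $C_\nu$ on $[c,\infty)$ and is affine on $[0,c]$, so it dominates $C_\mu$. Apply Lemma 8. The last two assertions hold because $\nu'$ is finite.

Now let $C_\mu(0)=\infty$. Write $\ell=\sum_{n\ge1}\ell_n$ with $0<\ell_n<\infty$. Choose $\varepsilon_n\downarrow0$ with $\varepsilon_n\le\min(\ell_n,\ell_{n+1}/n)$ and
$$C_\nu-C_\mu\ge\ell_1+\dots+\ell_{n+1}\quad\text{on }(0,\varepsilon_n).$$
Since $C_\nu(0)=\infty$, there is $\zeta_n\le2^{-n-1}\nu$, carried by $(0,\varepsilon_n)$, with first moment $\ell_n$. Its mass is at least $1$.

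Put $\nu''=\sum\zeta_n$ and $\nu'=\nu-\nu''\ge\nu/2$. Then $C_{\nu'}(0)=\infty$ and $C_{\nu'}=C_\nu$ on $[\varepsilon_1,\infty)$, while
$$C_{\nu'}(t)-C_\mu(t)\ge\ell_{n+1}\ge nt\qquad(\varepsilon_{n+1}\le t<\varepsilon_n).$$
So Lemma 8 applies with $p_0=\kappa_0=\infty$. ∎

## 5. Sufficiency

Let $\mu,\nu$ be infinite measures satisfying (A) and (B). Put $\ell_\pm=\sigma_\pm$ if $a<b$, and $\ell_\pm=\min(\sigma_-,\sigma_+)$ if $a=b$. Then $b$ is tight exactly when $\ell_+=0$, and
$$C_\nu(b)=C_\mu(b)+\ell_+ .\tag{5.1}$$
Indeed, if $C_\mu(b)=\infty$, both sides are infinite by (A). Otherwise $\sigma_+=C_\nu(b)-C_\mu(b)$, and when $a=b$, condition (B) gives $\sigma_+\le\sigma_-$.

If $b$ is tight and $\nu(b,\infty)<\infty$, then (5.1) gives
$$\frac{\Delta(b+h)}h=\int_{(b,\infty)}\min\Big(1,\frac{s-b}h\Big)\,d(\mu-\nu)(s).$$
Hence in this case
$$\kappa^+(b)=\mu(b,\infty)-\nu(b,\infty).\tag{5.2}$$
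The mirror statements hold at $a$.

**Proposition 10.** *Let $\mu,\nu$ be infinite measures satisfying (A) and (B). Suppose that at each tight edge $e$,*
$$\nu\{e\}=\mu\{e\}+p^-(e)+p^+(e),$$
*where $p^\pm(e)\in[0,\kappa^\pm(e)]$, and $p^\pm(e)=\kappa^\pm(e)$ if $\nu$ is finite near $e\pm$. Then $\mu\preceq\nu$.*

*Proof.* **The case $a=b$.** If the edge is tight, apply Lemma 8 on both half-lines, using (5.1), and leave $\mu\{a\}$ in place.

Otherwise apply Lemma 9 on both half-lines with $\ell=\ell_\pm$. Since $\mu$ is infinite, this gives $\mu\preceq\nu'_-+\nu'_++\infty\delta_a$. The remainder $\nu''_-+\nu''_++\nu\{a\}\delta_a$ of $\nu$ is infinite, and both its one-sided moments about $a$ equal $\ell$. Lemma 5 and transitivity finish this case.

**Reduction for $a<b$.** After an affine change of variable, $a=0$ and $b=1$. Let $\mu_0,\nu_0$ be the restrictions of $\mu,\nu$ to $(0,1)$. We first deal with $\mu|_{[1,\infty)}$.

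* If $1$ is tight, Lemma 8 gives $\mu|_{[1,\infty)}\preceq\nu|_{(1,\infty)}+(\mu\{1\}+p^+(1))\delta_1$. Put $m_1=0$ and $X=p^-(1)\delta_1$.
* Otherwise Lemma 9 gives $\mu|_{[1,\infty)}\preceq\nu'_++m_1\delta_1$. Put $X=\nu''_++\nu\{1\}\delta_1$. Here $m_1=\infty$ if $\mu[1,\infty)=\infty$, and $X$ is infinite near $1$ if $\nu[1,\infty)=\infty$.

In both cases $C_X(1)=\sigma_+$. Define $m_0$ and $Y$ symmetrically at $0$. By transitivity it suffices to prove
$$\mu_0+m_0\delta_0+m_1\delta_1\preceq\rho:=Y+\nu_0+X.\tag{5.3}$$

The function $U_\mu$ is finite on $(0,1)$ if $\int s(1-s)\,d\mu_0<\infty$, and identically infinite otherwise. We will use the following fact and its mirror image:
$$U_\mu<\infty\ \text{ and }\ \sigma_-<\infty\quad\Longrightarrow\quad\mu\text{ is infinite near }1.\tag{5.4}$$
To see this, note that $C_\nu(0)=\infty$, so (B) forces $C_\mu(0)=\infty$. The part of this integral outside any neighbourhood of $1$ is finite.

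**Case I: one of $U_\mu,\sigma_-,\sigma_+$ is infinite.**

Now $\Delta=\infty$ on $(0,1)$. The measure $\rho$ is infinite near both edges. For example, if $1$ is tight and $\nu$ is finite near $1-$, then $p^-(1)=\kappa^-(1)=\infty$. The other cases follow directly from the construction.

We claim that
$$\mu_0+m_0\delta_0+m_1\delta_1\preceq\rho'+\mu'+\infty\delta_{1/2},\tag{5.5}$$
where $\rho'\in\{0,X/2,Y/2\}$ and $\mu'$ is carried by $(0,1)$ together with the non-tight edges.

If $U_\mu=\infty$, replace $\delta_s$, for $0<s\le\frac12$, by
$$\tfrac s{1-s}\delta_{1/2}+\tfrac{1-2s}{1-s}\delta_{s/2},$$
and act symmetrically for $\frac12<s<1$. The mass sent to $\frac12$ is at least $\int s(1-s)\,d\mu_0=\infty$, so (5.5) holds with $\rho'=0$.

If $U_\mu<\infty$, then $\mu$ is infinite near an edge whose excess is infinite. This follows from (5.4) if only one excess is infinite, and from $|\mu|=\infty$ if both are. Say this edge is $1$. After sweeping $\mu_0|_{(1/2,1)}$ to the endpoints, the atom at $1$ is infinite. Lemma 5 gives $\infty\delta_1\preceq X/2+\infty\delta_{1/2}$, which proves (5.5).

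Write $\rho=\rho'+\rho''$ with $\rho''\ge\rho/2$. Split $\mu'=\sum_{n\ge1}\xi_n$, where each $\xi_n$ is finite and either compactly supported in $(0,1)$ or an atom of mass at most $1$ at a non-tight edge. We find $\zeta_n\le2^{-n-1}\rho''$ with $\xi_n\le_c\zeta_n$, as follows.

* In the first case, take two submeasures of $2^{-n-1}\rho''$, each of mass $|\xi_n|$, lying on opposite sides of the support of $\xi_n$. By (F1), a suitable convex combination of them works.
* For an atom at $1$, take a submeasure of $2^{-n-2}\rho''$ of mass $1$ with barycentre very close to $1$. Since $\sigma_+>0$, the measure $\rho''$ charges both sides of $1$. So adding a small submeasure of $2^{-n-2}\rho''$ makes the barycentre exactly $1$. Then scale down to mass $|\xi_n|$. Atoms at $0$ are treated symmetrically.

Thus $\rho''=\sum\zeta_n+\rho'''$ with $\rho'''\ge\rho/4$. Both one-sided moments of $\rho'''$ about $\frac12$ are infinite, so $\infty\delta_{1/2}\preceq\rho'''$ by Lemma 5. This proves (5.3).

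**Case II: $U_\mu,\sigma_-,\sigma_+$ are finite.**

By (A), $U_\nu$ is finite too. A finite potential $U_\gamma$ satisfies $U_\gamma''=-\gamma$ on $(0,1)$, and it tends to $0$ at both endpoints by dominated convergence.

Choose functions on $(0,1)$ of the form
$$\theta_-=1_{(0,r_-)}+\gamma_-1_{\{r_-\}},\qquad\theta_+=1_{(r_+,1)}+\gamma_+1_{\{r_+\}},\qquad r_\pm,\gamma_\pm\in[0,1],$$
such that
$$\int s\,\theta_-\,d\nu_0=\min\Big(\sigma_-,\int s\,d\nu_0\Big),\qquad\int(1-s)\theta_+\,d\nu_0=\min\Big(\sigma_+,\int(1-s)\,d\nu_0\Big).$$
We take $r_-=0$ if $\sigma_-=0$, and $r_-=1$ if $\sigma_->0$ and $\sigma_-\ge\int s\,d\nu_0$. We treat $r_+$ symmetrically. Thus $r_->0$ when $\sigma_->0$, and $r_+<1$ when $\sigma_+>0$.

Decompose $\nu_0=\rho_-+\nu_*+\rho_+$, where
$$\rho_\pm=\frac{\theta_\pm}{\max(1,\theta_-+\theta_+)}\,\nu_0,\qquad\nu_*=(1-\theta_--\theta_+)_+\,\nu_0 .$$
Put
$$c_-=\sigma_--\int s\,d\rho_-\ge0,\qquad c_+=\sigma_+-\int(1-s)\,d\rho_+\ge0,\qquad\Delta_*=U_\mu-U_{\nu_*}.$$

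We claim that $\Delta_*\ge0$. This is clear if $\nu_*=0$. If $\nu_*\ne0$, then $r_-\le r_+$, $\theta_-+\theta_+\le1$ and $c_\pm=0$. On $[r_-,r_+]\cap(0,1)$ we have $U_{\rho_-}(t)=(1-t)\sigma_-$ and $U_{\rho_+}(t)=t\sigma_+$, so $\Delta_*=\Delta\ge0$ there. On $[0,r_-]$ and $[r_+,1]$ the function $\Delta_*$ is concave with nonnegative endpoint values. This proves the claim.

Apply Lemma 8 with $u=-U_\mu$ and $v=-U_{\nu_*}$ to obtain
$$\mu_0\preceq\nu_*+n_0\delta_0+n_1\delta_1 .$$
We choose $n_0$ as follows, and $n_1$ symmetrically.

* Suppose $0$ is not tight. Then $\nu_*$ vanishes near $0$, so $n_0=\Delta_*'(0+)$. This is infinite if $\mu_0$ is infinite near $0$. By the mirror image of (5.4), $m_0+n_0=\infty$.
* Suppose $0$ is tight. Then $\rho_-=0$. Since $U_{\rho_+}(t)/t\to\int(1-s)\,d\rho_+$ as $t\downarrow0$, we have
$$\kappa^+(0)=\liminf_{t\downarrow0}\Delta_*(t)/t+c_+ .$$
Take $n_0=p^+(0)-c_+$. If $\nu$ is finite near $0+$, this is the value Lemma 8 prescribes. Otherwise $\nu_*$ is infinite near $0$, because $\rho_+$ is finite there. Then $c_+=0$, and the value is again allowed.

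Put $X'=X+\rho_+$ and $Y'=Y+\rho_-$. It remains to prove
$$(m_0+n_0)\delta_0+(m_1+n_1)\delta_1\preceq Y'+X'.\tag{5.6}$$
If both edges are tight, the two sides are equal.

If $1$ is not tight, then $X'$ is infinite near $1$, because $\nu$ is and $\rho_+\ge\nu_0/2$ on $(r_+,1)$. Also $\int(s-1)\,dX'=c_+$, with absolute convergence. Lemma 5 gives
$$\infty\delta_1\preceq X'+c_+\delta_0 .$$
If $0$ is tight, then $Y'=(n_0+c_+)\delta_0$, and (5.6) follows. The case in which only $1$ is tight is symmetric.

Suppose finally that neither edge is tight, so that also $\infty\delta_0\preceq Y'+c_-\delta_1$. If $c_-=0$, then
$$\infty\delta_0+\infty\delta_1\preceq\infty\delta_0+X'\preceq Y'+X',$$
and the case $c_+=0$ is symmetric.

If both $c_\pm>0$, put $K=c_-+c_++1$. Choose probability measures $\pi_0\le Y'/K$ and $\pi_1\le X'/K$ with barycentres $s_0$ close to $0$ and $s_1$ close to $1$. The system
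$$\lambda_1(s_1-1)+\lambda_0(1-s_0)=c_+,\qquad\lambda_1s_1-\lambda_0s_0=c_-$$
has a solution $(\lambda_0,\lambda_1)$ close to $(c_+,c_-)$, hence in $(0,K)^2$. The infinite positive measures
$$X'-\lambda_1\pi_1+\lambda_0\pi_0,\qquad Y'+\lambda_1\pi_1-\lambda_0\pi_0$$
have first moment zero about $1$ and about $0$, respectively. Two applications of Lemma 5 give (5.6). ∎

## 6. From operators to measures

The trace need not be semifinite on any abelian subalgebra containing the spectral projections of $x$. This happens, for instance, for an operator with continuous spectrum in $B(H)$. So conditional expectations alone do not reduce the problem to Proposition 6.

**Proposition 11.** *Both assertions of Proposition 6 hold for arbitrary self-adjoint $y\in L_1+\mathcal M$ and $x\in L_1+\mathcal N$. The maps can be chosen completely positive and factoring through a commutative algebra.*

*Proof.* Write $\mu\sim\mu'$ if $\mu\preceq\mu'\preceq\mu$. We construct models with coordinates $\check x,\hat x$ and distributions $\check\mu\sim\mu\sim\hat\mu$, together with normal DS maps $\check x\mapsto x\mapsto\hat x$.

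Write $\mu=g\pi$ with $\pi$ finite and $g:\mathbb R\to[0,\infty]$. Let $S$ be the set $\{g=\infty\}$ with the atoms of $\pi$ removed, and let $p=1_S(x)$.

The complement of $S$ is a countable disjoint union of singletons and sets of finite $\mu$-measure. Hence $1-p$ is a countable orthogonal sum of finite-trace projections $q$ commuting with $x$. For each such $q$, use the abelian algebra generated by the spectral projections of $xq$ in $q\mathcal Nq$. In one direction take the inclusion. In the other, compress by $q$ and apply the trace-preserving conditional expectation. This handles $1-p$ without changing the distribution.

Suppose $p\neq0$. The measure $\mu'=\mu|_S$ has no atoms and takes only the values $0$ and $\infty$. Its support is compact, with convex hull $[c,d]$, where $c<d$.

Choose $(t_j)_{j\in\mathbb Z}$ strictly increasing from $c$ to $d$. Let $\phi_j$ be the corresponding piecewise linear hat functions, so that $\sum\phi_j(s)=1$ and $\sum t_j\phi_j(s)=s$ on $(c,d)$. Write $p=\sum q_k$, where each $q_k$ is a nonzero finite-trace projection under some $1_{[t_j,t_{j+1})}(x)$. We use two maps.

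* The map $z\mapsto(\tau(q_kz)/\tau(q_k))_k$ goes into $\ell_\infty$ with weights $\tau(q_k)$.
* Put $h_{jk}=\phi_j(x)^{1/2}q_k\phi_j(x)^{1/2}$, omitting zero terms. The map $(z_{jk})\mapsto\sum z_{jk}h_{jk}$ goes from $\ell_\infty$ with weights $\tau(h_{jk})$ into $p\mathcal Np$. It sends $(t_j)_{jk}$ to $xp$.

Both maps are normal and DS for the corner $p\mathcal Np$. The two resulting distributions $\hat\mu',\check\mu'$ are carried by $(c,d)$. They give infinite mass to $[t_j,t_{j+1}]$ whenever $\mu'[t_j,t_{j+1})>0$, and the set of such $j$ is unbounded in both directions.

So any ordered pair taken from $\mu',\hat\mu',\check\mu'$ has edges $c,d$, with $\Delta=\infty$ on $(c,d)$ and $\Delta=0$ outside $[c,d]$. Condition (B) reads $\infty\le\infty$. Proposition 10 applies with all $p^\pm=0$, and gives $\check\mu'\sim\mu'\sim\hat\mu'$. Taking direct sums completes the construction.

Do the same for $y$. Equivalent measures have the same functions $C$ and $P$, hence the same edges.

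A map $y\mapsto x$ now gives a map $\check y\mapsto\hat x$, and Proposition 6 yields the required relation between $\mu$ and $\nu$. Conversely, that relation gives a map $\hat y\mapsto\check x$, and hence a composition
$$y\mapsto\hat y\mapsto\check x\mapsto x .$$
Normality is preserved in both directions. Each map in this composition has commutative domain or range, so it is completely positive. ∎

## 7. Proofs of the main results

By Proposition 11, it is enough to argue with measures.

**Proof of Theorem 1.** Adding atoms to $\nu$ at $a$ and $b$ changes neither the edges nor $\Delta$. It does not affect (B): the left sides are unchanged if $a=b$, and already infinite if $a<b$. It only strengthens (C). So necessity follows from Lemma 7.

Conversely, by (C) we can raise the atom of $\nu$ at each tight edge $e$ to $\mu\{e\}+\kappa^-(e)+\kappa^+(e)$. Proposition 10 then applies with $p^\pm=\kappa^\pm$. ∎

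**Proof of Theorem 2.** Necessity is Lemma 7. For sufficiency we produce, at each tight edge $e$, the numbers $p^\pm(e)$ required in Proposition 10.

If $\nu\{e\}=\infty$, take $p^\pm=\kappa^\pm$ and use (C). Otherwise (C) and (D) give
$$0\le d:=\nu\{e\}-\mu\{e\}\le\kappa^-(e)+\kappa^+(e).$$
If $\nu$ is infinite near both $e-$ and $e+$, any splitting $d=p^-+p^+$ with $0\le p^\pm\le\kappa^\pm$ works.

In the remaining case $\nu$ is finite on exactly one side of $e$. Since $e$ is not detachable, that side lies outside $[a,b]$. By symmetry, assume $e=b$ and $\nu(b,\infty)<\infty$. Then (5.2) and (D) give $\kappa^+(b)\le d$. Take $p^+=\kappa^+(b)$ and $p^-=d-p^+$. ∎

**Proof of Theorem 3.** Each point of $R$ is isolated from the left in $\Sigma$. This has two consequences. First, every nonempty subset of $R$ has a largest element. Second, $(r,\infty)$ is the countable disjoint union of the nonempty intervals $J_e$ with $e\in R$.

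Note also that if $r$ is finite and $r\notin R$, then points of $R$ decrease to $r$. In that case $J_r=\emptyset$ and $k_+=0$.

*Necessity.* Let $\mu\preceq\nu$, with $L_n$ and $L$ as in Lemma 7. If $L(z)=0$ and $t<z$, then
$$L_n(t)=\int_{(t,z]}(s-t)\,d(\nu_n-\mu_n)(s)-L_n'(z+)(z-t),\qquad L_n'(z+)\ge0 .$$
Hence, for $e\in R$, we have $L\le D_e$ on $J_e$ whenever $L(e^+)=0$. The same inequality holds when $e^+=\infty$.

We claim that $L=0$ on $R$. If not, let $e$ be the largest point of $R$ with $L(e)>0$. If $J_e\ne\emptyset$, then $L\le D_e$ on $J_e$. If $J_e=\emptyset$, then zeros of $L$ decrease to $e$. In both cases lower semicontinuity gives $L(e)=0$, a contradiction.

If $R\neq\emptyset$, it follows that $L(r)=0$. The same two cases and Fatou's lemma give
$$p_+:=\sum_nL_n'(r+)\le k_+ .$$
This number is finite: it is at most $\nu\{r\}<\infty$ if $r\in R$, and it is zero otherwise. Put $p_+=0$ if $R=\emptyset$, and define $p_-$ symmetrically.

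Now (F2), applied to $L_n1_{[l,r]}$, gives
$$\mu_n|_{[l,r]}\le_c\nu_n|_{[l,r]}+L_n'(l-)\delta_l-L_n'(r+)\delta_r,$$
with terms at infinite endpoints omitted. The right side is positive by (3.1), which holds at every zero of $L$. Thus $\mu^\circ\preceq\tilde\nu$. In the finite case this implies convex order. In the infinite case Lemma 7 applies.

*Sufficiency.* Let $e\in R$ with $J_e\ne\emptyset$. Then $\nu_e$ is infinite near $e$, and $C_{\mu_e}(e)=C_{\nu_e}(e)$. Apply Lemma 8 on $(e,\infty)$, with no atom at $e$ unless $e=r$, and sum over $e$. We obtain
$$\mu|_{(r,\infty)}\preceq\nu|_{(r,\infty)}+p\delta_r\qquad\text{for every }p\in[0,k_+].$$
The mirror statement holds on $(-\infty,l)$. So it suffices to prove $\mu^\circ\preceq\tilde\nu$ for some admissible $p_\pm$. This is immediate if $\tilde\nu$ is finite. If $\Sigma(\tilde\nu)$ is a single point, it follows from the proof of Theorem 2.

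Suppose instead that $\tilde\nu$ has edges $a'<b'$. These are also the edges of $\nu^\circ$. If $p_+>0$, then $r\in R$, so $r>b'$. Similarly, $p_->0$ implies $l<a'$. Adding finite atoms outside $[a',b']$ to the second measure increases $\Delta$, $\sigma_\pm$ and $\kappa^\pm$, and the left sides in (B) are already infinite. So it preserves (A)–(D), and we may take $p_\pm=0$.

By the proof of Theorem 2, it remains to show that $(\mu^\circ,\nu^\circ)$ has no detachable edge. Suppose $b'$ were detachable. Then $\nu^\circ$ is infinite near $b'+$, so $b'<r$ and $J_{b'}=(b',r]\cap\mathbb R$. By (A) and detachability, $b'$ is right-balanced.

If $r$ is finite, it is right-balanced too. Indeed, $r\notin\Sigma(\nu^\circ)$ gives $\nu(r-\varepsilon,r]<\infty$ for small $\varepsilon$, and either $r\in R$ or $J_r=\emptyset$.

Hence $b'\in R$, contradicting $b'<r$. The argument for $a'$ is symmetric. ∎

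**Proof of Corollary 4.** Here $a=b=0$ and $\sigma_\pm=\tau(y_\pm)-\tau(x_\pm)$. Conditions (A) and (B) together say exactly that $x\prec y$. In that case $\sigma_\pm=\frac12(\|y\|_1-\|x\|_1)$. If this number is positive, the edge is not tight and $\kappa^\pm(0)=\infty$. Parts 1 and 2 now follow from Theorems 1 and 2.

For part 3, let $x\prec y$. If $y$ is injective, (C) is trivial. If the support of $y$ has finite trace, then $\nu\{0\}=\infty$, so (D) is trivial. Condition (C) holds as well, because in the tight case (5.2) gives
$$\mu\{0\}+\kappa^-(0)+\kappa^+(0)=|\mu|-\nu(\mathbb R\setminus\{0\})=\infty .$$

Conversely, suppose the support of $y$ has infinite trace. Replacing $y$ by $-y$ if necessary, assume $\nu(0,\infty)=\infty$. Write
$$1_{[0,\infty)}(y)=q_0+\sum_{k\ge1}q_k$$
with orthogonal finite-trace projections, where $q_k\ne0$ for $k\ge1$. Starting from the right, cut $\nu|_{(0,\infty)}$ into consecutive pieces $\nu_k$ of masses $\tau(q_k)$, $k\ge1$, splitting atoms as needed. Let $s_k>0$ be the barycentre of $\nu_k$, and set
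$$x=\sum_{k\ge1}s_kq_k-y_- .$$

Then $x\prec y$, $\|x\|_1=\|y\|_1$ and $n(x)=q_0$. The function $\Delta$ is the sum of the gaps of the blocks $\tau(q_k)\delta_{s_k}\le_c\nu_k$. It vanishes on $(-\infty,0)$ and at all cut points, which tend to $0$. Hence $\kappa^\pm(0)=0$.

If $n(y)\ne0$, choose $q_0=0$. Then (C) fails, and no DS map sends $y$ to $x$. If $n(y)=0$, choose $q_0\ne0$. Then (D) fails, and no normal DS map does. ∎
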